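\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp thresholds for alignment and tail inference\\ in scale-free inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a scale-free inhomogeneous random graph with tail index $\alpha$, the nodes of largest weight also have the largest degrees. Cirkovic, Wang and Cline showed that the two orderings agree on the top $k=o(n^{1/(4\alpha+1)}/\log^\alpha n)$ nodes, and deduced that three tail index estimators are asymptotically normal in that range. We find the exact range for both statements. For the orderings, we give a necessary and sufficient condition for arbitrary continuous regularly varying weights. Under a von Mises condition we obtain the limit law of the first misplaced rank in the Norros-Reittu and Chung-Lu models for every $\alpha>0$. It is a Weibull law on the scale $n^{1/(4\alpha+1)}$, except in the Chung-Lu model with $\alpha<1$, where it is a mixed Weibull law on the scale $n^{1/5}$. For the estimators, we show that the normal limit of the iid theory holds if and only if $\sqrt k$ is negligible compared with the threshold. For power-law weights this means $k=o(n^{2/(\alpha+2)})$. A version of the Hill estimator built from harmonic numbers is free of this last restriction. The results on estimators cover the Chung-Lu model for all $\alpha>\sqrt2$, and the constant $\sqrt2$ cannot be lowered.
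\end{abstract}

\section{Introduction}

A network is called scale-free when the fraction of nodes with degree above $j$ decays roughly like $j^{-\alpha}$. In practice the tail index $\alpha$ is estimated from the $k$ largest degrees, by methods designed for independent and continuous data \cite{voitalov}. Degrees are neither independent nor continuous. Since the precision of these methods is of order $k^{-1/2}$, it matters how large $k$ can be before the difference is felt.

Inhomogeneous random graphs are a natural setting for this question, because each degree is a noisy reading of a latent weight and the weights are iid. Bhattacharjee and Schulte \cite{bs} proved that the Hill estimator is consistent in such graphs. Cirkovic, Wang and Cline \cite{cwc} introduced the \emph{alignment of upper order statistics}: the event that, for every $i\le k$, the node of $i$-th largest weight is also the node of $i$-th largest degree. They considered the Norros-Reittu model with $\alpha>0$ and the Chung-Lu model with $\alpha>2$. Under a regularity condition on the weights, they proved that alignment holds with high probability when
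\begin{equation}\label{eq:old}
k=o\big(n^{1/(4\alpha+1)}/\log^\alpha n\big).
\end{equation}
From this they derived the asymptotic normality of the Hill, Pickands and probability weighted moment (PWM) estimators in the same range.

More recently, Wang \cite{wang} studied threshold selection in preferential attachment graphs and in Norros-Reittu graphs with exactly Pareto weights. That paper identifies $n^{2/(\alpha+2)}$ as the rank at which the effects of integer degrees match the sampling error, and proves limit theorems at this scale without using alignment. It also corrects the Hill estimator by subtracting the first terms of an expansion in the inverse threshold. Outside network models, Hall and Miller \cite{hm} found the order of the number of correct ranks for iid values observed with additive noise. Dyer and Owen \cite{do} studied the same question for independent Poisson counts with deterministic power-law means.

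In this paper we determine exactly where alignment ends and where the normal approximations end. The logarithm in \eqref{eq:old} can be removed and the remaining power is optimal. We also find the limit law of the first misplaced rank, with explicit constants, in both models and for every $\alpha>0$. The three estimators remain valid far beyond this point. Under the usual second order condition we give a necessary and sufficient condition on $k$ for their iid limits to hold, and for power-law weights its boundary is the scale found in \cite{wang}. Finally, we give an estimator that has the limit law of the weight-based Hill estimator on the whole range of $k$ allowed by the second order condition.

Section \ref{sec:model} describes the models and the conditions on the weights. The results on alignment are stated in Section \ref{sec:align} and those on estimation in Section \ref{sec:est}. Section \ref{sec:concl} lists what remains open, and the proofs are in Section \ref{sec:proofs}.

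\subsection{Notation}

We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, $x_+=x\vee0$, and $\Phi$ for the standard normal distribution function. An integer sequence $k=k(n)$ is \emph{intermediate} if $k\to\infty$ and $k/n\to0$. An event holds whp if its probability tends to one. The variables $\xi_1,\xi_2,\dots$ are iid standard exponential, and $\Gamma_j=\xi_1+\dots+\xi_j$. In the proofs, the positive constants $c$ and $C$ may change from line to line.

\section{Scale-free inhomogeneous random graphs}\label{sec:model}

\subsection{The ordered models}

Let $W_1,\dots,W_n$ be iid positive weights with a continuous distribution function $F$. Put $\Fb=1-F$ and $L=\sum_jW_j$, and let $W_{(1)}>\dots>W_{(n)}$ be the ordered weights. As in \cite{cwc}, node $i$ receives the weight $W_{(i)}$. Given the weights, the entries $A_{ij}=A_{ji}$, $i\le j$, of the adjacency matrix are independent, with
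\[
A_{ij}\sim\text{Poisson}\Big(\frac{W_{(i)}W_{(j)}}{L}\Big)
\qquad\text{or}\qquad
A_{ij}\sim\text{Bernoulli}\Big(\frac{W_{(i)}W_{(j)}}{L}\wedge1\Big)
\]
in the Norros-Reittu model \cite{nr} and the Chung-Lu model \cite{cl}, respectively. The degrees are $D_i=\sum_jA_{ij}$, with order statistics $D_{(1)}\ge\dots\ge D_{(n)}$.

By the \emph{standard case} we mean the Norros-Reittu model with any tail index, or the Chung-Lu model with $\EE W_1<\infty$. In the standard case the conditional mean of every degree is asymptotic to the corresponding weight.

\subsection{Conditions on the weights}

Let $U(t)=F^\leftarrow(1-1/t)$ and $\gamma=1/\alpha$. Throughout the paper we assume regular variation:
\begin{equation}\label{eq:rv}
U(tx)/U(t)\to x^\gamma\qquad\text{as }t\to\infty,\text{ for all }x>0.
\end{equation}
For an intermediate sequence $k$ we always write
\[
u=U(n/k).
\]
Thus $n\Fb(u)=k$ and $W_{(k)}/u\pto1$. We speak of \emph{power-law weights} when $U(t)\sim c_0t^\gamma$ for some $c_0>0$.

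Three further conditions are used, each only where stated. The first is the condition of \cite{cwc}: for some $t_0$ and $\eta\in[0,1)$,
\begin{equation}\label{eq:lower}
U(tx)/U(t)\ge(1-\eta)x^\gamma+\eta,\qquad t\ge t_0,\ x\ge1.
\end{equation}
The second is the von Mises condition: $F$ has a density $f$ near infinity, and
\begin{equation}\label{eq:vm}
xf(x)/\Fb(x)\to\alpha\qquad\text{as }x\to\infty.
\end{equation}
It holds for the Pareto, Fr\'echet, Burr and half-Cauchy laws. The third is the second order condition: for some $\rho\le0$ and some function $A(t)\to0$ of constant sign,
\begin{equation}\label{eq:2rv}
\frac{U(tx)/U(t)-x^\gamma}{A(t)}\to x^\gamma\,\frac{x^\rho-1}{\rho}\qquad\text{as }t\to\infty,\text{ for all }x>0.
\end{equation}
The last fraction is read as $\log x$ when $\rho=0$.

\section{The threshold for alignment of upper order statistics}\label{sec:align}

Let $R_i=\#\{j:D_j\ge D_i\}$, and let
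\[
K(n)=\min\{i:R_i\ne i\}
\]
be the first misplaced rank, with $K(n)=n+1$ if there is none. Alignment of the top $k$ order statistics is the event
\[
\{K(n)>k\}=\Big\{D_1>D_2>\dots>D_k>\max_{j>k}D_j\Big\}.
\]
Our first theorem characterizes alignment with no assumption on $F$ beyond continuity and \eqref{eq:rv}.

\begin{theorem}\label{thm:criterion}
Consider the standard case, an intermediate sequence $k$, and the statements
\begin{enumerate}
\item[(i)] $\PP(K(n)>k)\to1$;
\item[(ii)] $\min_{i<k}\big(\sqrt{W_{(i)}}-\sqrt{W_{(i+1)}}\big)\pto\infty$;
\item[(iii)] $k^4/U(n/k)\to0$.
\end{enumerate}
Then (i) and (ii) are equivalent, and they imply (iii). Under \eqref{eq:lower} all three are equivalent. If $k^4/U(n/k)\to\infty$, then $\PP(K(n)>k)\to0$, whether or not \eqref{eq:lower} holds.
\end{theorem}

Condition \eqref{eq:lower} gives $U(t)\ge ct^\gamma$ for large $t$, so (iii) then holds for every $k=o(n^{1/(4\alpha+1)})$. Hence Theorem \ref{thm:criterion} contains Theorem 1 of \cite{cwc}.

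Some condition like \eqref{eq:lower} is needed for (iii) to imply (i). To see this, start from a Pareto law and, for large $l$, spread the mass of $[e^{\sqrt l},e^{\sqrt{l+1}})$ uniformly over the first unit of that interval. The new law still satisfies \eqref{eq:rv}. For $k=\lceil\log^2n\rceil$, the weights of ranks $k/2$ to $k$ lie whp in $O(\log n)$ unit intervals, so (ii) fails although (iii) holds.

For smooth tails we can describe the transition completely.

\begin{theorem}\label{thm:weibull}
Consider the standard case and assume \eqref{eq:vm}. Let $\kappa_n$ be an intermediate sequence with $\kappa_n^4\sim U(n/\kappa_n)$. Then for every $x>0$,
\[
\PP\big(K(n)>x\kappa_n\big)\to\exp\Big\{-\frac{2\alpha^2}{(4\alpha+1)\sqrt\pi}\,x^{(4\alpha+1)/(2\alpha)}\Big\}.
\]
For power-law weights, $\kappa_n\sim(c_0^\alpha n)^{1/(4\alpha+1)}$.
\end{theorem}

The constant has a short heuristic explanation. The square roots of the large weights resemble a Poisson process with intensity $2\alpha kz^{-1}(z/\sqrt u)^{-2\alpha}$. Passing to the square roots of the degrees moves each point by a normal variable of variance $1/4$. The expected number of inversions above $\sqrt u$ is then $1/(2\sqrt\pi)$ times the integral of the squared intensity, which gives $2\alpha^2k^2/((4\alpha+1)\sqrt{\pi u})$. For $\alpha=1$, the exponent $1/5$ was observed in the simulations of \cite[Section 5.1]{cwc}. (The fitted prefactors printed there are about half of what the limit law suggests. We have not repeated those simulations.)

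In the Chung-Lu model with infinite mean, the truncation of the edge probabilities changes the answer. For $\alpha\le1$ define
\[
\Psi(t)=\EE[W_1;W_1\le t],\qquad
\overline L_n=\begin{cases}U(n),&\alpha<1,\\ n\Psi(U(n)),&\alpha=1,\end{cases}\qquad
d_n(k)=\frac{n\Psi(t)}{t}\ \text{ at }\ t=\frac{\overline L_n}{U(n/k)}.
\]
Let $w_0\ge0$ be the left endpoint of the support of $F$. If $\alpha<1$, put $S=\sum_{j\ge1}\Gamma_j^{-\gamma}$ and $\Omega_0=\{S\Gamma_2^\gamma>w_0\}$. If $\alpha=1$, put $S=1$ and let $\Omega_0$ be the whole space.

\begin{theorem}\label{thm:heavy}
Consider the Chung-Lu model with $0<\alpha\le1$ and assume \eqref{eq:vm}. Let $\kappa_n$ be an intermediate sequence with $\kappa_n^4\sim d_n(\kappa_n)$. Then for every $x>0$,
\[
\PP\big(K(n)>x\kappa_n\big)\to\EE\Big[1_{\Omega_0}\exp\Big\{-\frac{2\alpha\,S^{\alpha/2}}{5\sqrt{\pi(2-\alpha)}}\,x^{5/2}\Big\}\Big].
\]
\end{theorem}

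In both theorems $\kappa_n$ exists by regular variation. In Theorem \ref{thm:heavy} we have $d_n(k)=n^{1+o(1)}/k$, so $\kappa_n=n^{1/5+o(1)}$ whatever the value of $\alpha$. For power-law weights, $\kappa_n\sim(\alpha c_0^\alpha n/(1-\alpha))^{1/5}$ if $\alpha<1$, and $\kappa_n\sim(c_0n/5)^{1/5}$ if $\alpha=1$. The complement of $\Omega_0$ corresponds to the two heaviest nodes both being adjacent to every node, so that they tie. It has positive probability exactly when $\alpha<1$ and $w_0>2$.

The proof in \cite{cwc} asks every spacing between weights to exceed a uniform bound on the degree fluctuations, which costs a logarithm. We instead isolate the boundedly many spacings that are comparable with the fluctuations and apply a joint central limit theorem to them. The other spacings are handled by summing their individual inversion probabilities. The details are in Sections \ref{sec:pcrit} and \ref{sec:plimit}.

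\section{Tail index estimators beyond alignment}\label{sec:est}

Let $X$ stand for $D$ or $W$. The Hill, Pickands and PWM estimators of $\gamma$ are
\[
\hat\gamma_X^{\rm Hill}=\frac1k\sum_{i=1}^k\log\frac{X_{(i)}}{X_{(k+1)}},\qquad
\hat\gamma_X^{\rm Pick}=\log_2\frac{X_{(k)}-X_{(2k)}}{X_{(2k)}-X_{(4k)}},\qquad
\hat\gamma_X^{\rm PWM}=\frac{I_X^{(1)}-4I_X^{(2)}}{I_X^{(1)}-2I_X^{(2)}},
\]
where $I_X^{(q)}=k^{-1}\sum_{i\le k}(i/k)^{q-1}(X_{(i)}-X_{(k+1)})$. An estimator is set to zero when its formula is undefined. The Hill and PWM estimators of \cite{cwc} are these with $k-1$ in place of $k$. Every statement about the PWM estimator assumes $\alpha>2$.

We work under the usual hypothesis of the iid theory.
\begin{enumerate}
\item[(H)] The sequence $k$ is intermediate, \eqref{eq:2rv} holds, and $\sqrt kA(n/k)\to\lambda\in\mathbb R$. We also allow an exactly Pareto tail, with $A\equiv0$, $\lambda=0$ and $k\le n^{1-\eps}$ for some $\eps>0$.
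\end{enumerate}
Under (H), for $\ell\in\{{\rm Hill,Pick,PWM}\}$,
\begin{equation}\label{eq:iid}
\sqrt k(\hat\gamma_W^\ell-\gamma)\Rightarrow N(\lambda b^\ell,\tau^\ell)
\end{equation}
(see \cite[Theorem 2.4.8 and Chapter 3]{hf}). Here $b^\ell$ depends only on $\gamma$ and $\rho$, $b^{\rm Hill}=1/(1-\rho)$, and
\[
\tau^{\rm Hill}=\gamma^2,\qquad
\tau^{\rm Pick}=\frac{\gamma^2(2^{2\gamma+1}+1)}{4(\log2)^2(2^\gamma-1)^2},\qquad
\tau^{\rm PWM}=\frac{(1-\gamma)(2-\gamma)^2(1-\gamma+2\gamma^2)}{(1-2\gamma)(3-2\gamma)}.
\]
For the Chung-Lu model with $1<\alpha\le\sqrt2$, put $\theta_n=\sqrt k\,(n/u)\,\Fb(n\EE W_1/u)$. Our hypothesis on the graph is the following.
\begin{enumerate}
\item[(G)] The model is Norros-Reittu with $\alpha>0$, or Chung-Lu with $\alpha>\sqrt2$, or Chung-Lu with $1<\alpha\le\sqrt2$ and $\theta_n\to0$.
\end{enumerate}

\subsection{Hill, Pickands and probability weighted moment estimators}

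\begin{theorem}\label{thm:normal}
Assume (H) and (G). For each $\ell\in\{{\rm Hill,Pick,PWM}\}$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sqrt k/U(n/k)\to0$.
\item[(ii)] $\sqrt k(\hat\gamma_D^\ell-\hat\gamma_W^\ell)\pto0$.
\item[(iii)] $\sqrt k(\hat\gamma_D^\ell-\gamma)\Rightarrow N(\lambda b^\ell,\tau^\ell)$.
\item[(iv)] $\sqrt k(\hat\gamma_D^\ell-\gamma_n)\Rightarrow N(0,\tau^\ell)$ for some constants $\gamma_n$.
\end{enumerate}
\end{theorem}

For power-law weights, (i) reads $k=o(n^{2/(\alpha+2)})$. When $\alpha=3$, for example, the exponent $1/13$ of \eqref{eq:old} becomes $2/5$. Unlike Theorems 2 and 3 of \cite{cwc}, Theorem \ref{thm:normal} needs neither \eqref{eq:lower} nor $kA(n/k)\to0$. Statement (iv) shows that no deterministic bias correction can extend the range.

\subsection{A harmonic Hill estimator}

The obstruction in Theorem \ref{thm:normal} can be removed by changing the estimator. Let $H_j=1+1/2+\dots+1/j$ with $H_0=0$, let $B=D_{(k+1)}$, and define
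\[
\hat\gamma_D^{\rm harm}=\frac{\sum_{i:D_i>B}(H_{D_i}-H_B)}{\#\{i:D_i>B\}}.
\]
This is the Hill estimator with harmonic numbers in place of logarithms, and with the ties at the threshold discarded. The reason for this choice is the exact identity
\begin{equation}\label{eq:identity}
\EE(H_{N}-H_j)_+=\EE\big(\log(w/\Gamma_{j+1})\big)_+,\qquad N\sim\text{Poisson}(w),\ j\ge0,
\end{equation}
which is proved in Lemma \ref{lem:mixed}. On average, the harmonic excess of a degree is the logarithmic excess of its weight over a slightly randomized threshold.

\begin{theorem}\label{thm:harm}
Assume (H) and (G). Then $\sqrt k(\hat\gamma_D^{\rm harm}-\hat\gamma_W^{\rm Hill})\pto0$. Consequently
\[
\sqrt k(\hat\gamma_D^{\rm harm}-\gamma)\Rightarrow N\big(\lambda/(1-\rho),\gamma^2\big).
\]
\end{theorem}

Consider the Norros-Reittu model, or the Chung-Lu model with $\alpha>\sqrt2$. If $|A(t)|\sim ct^\rho$ with $\rho<0$, one may take $k$ of order $n^{2|\rho|/(1+2|\rho|)}$, the optimal choice for the Hill estimator of an observer who sees the weights. This order exceeds $n^{2/(\alpha+2)}$ whenever $\alpha|\rho|>1$. For Pareto weights, every intermediate $k\le n^{1-\eps}$ is allowed.

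\subsection{The Chung-Lu model with $\alpha<\sqrt2$}

The extra condition in (G) cannot be dropped.

\begin{theorem}\label{thm:root2}
Consider the Chung-Lu model with $1<\alpha<\sqrt2$. Assume (H) and $\theta_n\to\theta\in(0,\infty)$. Then $\sqrt k/U(n/k)\to0$, but
\[
\sqrt k(\hat\gamma_D^{\rm Hill}-\hat\gamma_W^{\rm Hill})\pto-\theta.
\]
\end{theorem}

For power-law weights, $\theta_n$ is of order one when $k$ is of order $n^{2(\alpha-1)^2/(2-\alpha)}$. This exponent is smaller than $2/(\alpha+2)$ exactly when $\alpha<\sqrt2$.

Theorems \ref{thm:normal}--\ref{thm:root2} are proved in Sections \ref{sec:pcounts} and \ref{sec:pest}. The proofs do not use alignment. They compare the number of degrees above a level with the number of weights above it.

\section{Conclusion}\label{sec:concl}

For power-law weights, the upper degrees lose the order of the weights at rank $n^{1/(4\alpha+1)}$ in the standard case. Under (G), the classical estimators do not react to this until rank $n^{2/(\alpha+2)}$, and the harmonic Hill estimator is limited only by the second order behavior of the weights.

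We have not treated estimation in the Chung-Lu model when $\alpha\le1$, nor when $1<\alpha\le\sqrt2$ outside the ranges of Section \ref{sec:est}. All our results concern deterministic $k$. It would be useful to know whether Theorem \ref{thm:harm} persists when $k$ is chosen from the data.

\section{Proofs}\label{sec:proofs}

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions \cite[Sections 1.5--1.6]{bgt}. Conditioning on the weights is indicated by $\PP_W$, $\EE_W$ and $\Var_W$.

\subsection{Degrees given the weights}

In the Norros-Reittu model put $m(w)=v(w)=g(w)=w$ and $\beta(w)=0$. In the Chung-Lu model write $x_j=wW_j/L$ and put
\begin{gather*}
m(w)=\sum_j(x_j\wedge1),\qquad v(w)=\sum_jx_j(1-x_j)_+,\\
g(w)=\sum_jx_j1_{\{x_j<1\}},\qquad \beta(w)=\frac1w\sum_jx_j(x_j\wedge1).
\end{gather*}
In both models $\mu_i:=\EE_WD_i=m(W_{(i)})$ and $\sigma_i^2:=\Var_WD_i=v(W_{(i)})$. The function $m$ is nondecreasing and concave, with right derivative $g(w)/w$. The function $\beta$ is nondecreasing, $\beta(w)/w$ is nonincreasing, and
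\begin{equation}\label{eq:chain}
w(1-\beta(w))=v(w)\le g(w)\le m(w)\le w.
\end{equation}
Let $\bar\beta=\beta(W_{(1)})$. In the standard case $\bar\beta\pto0$. Indeed, for every $M$,
\[
\bar\beta\le MW_{(1)}/L+L^{-1}\sum_jW_j1_{\{W_j>M\}}.
\]
When $\EE W_1<\infty$, the right side tends to $\EE[W_1;W_1>M]/\EE W_1$, which is small for large $M$.

\begin{lemma}\label{lem:chernoff}
Let $N$ be a Poisson variable or a sum of independent Bernoulli variables, with mean $\mu$. Then $\exp\{-(\sqrt x-\sqrt\mu)^2\}$ bounds $\PP(N\ge x)$ for $x\ge\mu$, and bounds $\PP(N\le x)$ for $0\le x\le\mu$. Consequently, for $i<j$,
\begin{equation}\label{eq:inv}
\PP_W(D_i\le D_j)\le2\exp\{-(\sqrt{\mu_i}-\sqrt{\mu_j})^2/4\}.
\end{equation}
If $\bar\beta\le1/2$, the right side is at most $2\exp\{-(\sqrt{W_{(i)}}-\sqrt{W_{(j)}})^2/16\}$.
\end{lemma}

\begin{proof}
Chernoff's bound has exponent $x\log(x/\mu)-x+\mu$. This is at least $(\sqrt x-\sqrt\mu)^2$, because $\log(x/\mu)\ge2(1-\sqrt{\mu/x})$. For \eqref{eq:inv}, take $\sqrt x=(\sqrt{\mu_i}+\sqrt{\mu_j})/2$ and note that $D_i\le D_j$ forces $D_i\le x$ or $D_j\ge x$. The last claim follows from \eqref{eq:chain}, which gives $\mu_i-\mu_j\ge(1-\bar\beta)(W_{(i)}-W_{(j)})$ and $\sqrt{\mu_i}+\sqrt{\mu_j}\le\sqrt{W_{(i)}}+\sqrt{W_{(j)}}$.
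\end{proof}

Put $z_{ij}=(\mu_i-\mu_j)/(\sigma_i^2+\sigma_j^2)^{1/2}$.

\begin{lemma}\label{lem:clt}
For every integer $T\ge1$ and $\eps>0$ there is $M$ with the following property, for all $n$ and all weights. If $i_1,j_1,\dots,i_T,j_T$ are distinct, and each of these indices $i$ has $i>M$ and $\sigma_i>M$, then
\[
\Big|\PP_W\big(D_{i_t}>D_{j_t}\text{ for all }t\le T\big)-\prod_{t\le T}\Phi(z_{i_tj_t})\Big|\le\eps.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $M\to\infty$. Delete all edges and loops within the $2T$ chosen nodes. In the Norros-Reittu model, the part deleted from $D_i$ has variance at most $2T\sigma_i^2/M$, since $W_{(j)}/L\le1/j$. In the Chung-Lu model it has variance at most $2T$. Both bounds are $o(\sigma_i^2)$.

The remaining parts of the $2T$ degrees are independent. Each is Poisson or a sum of independent Bernoulli variables, with variance tending to infinity. Hence the variables $(D_i-\mu_i)/\sigma_i$ converge jointly to independent standard normals. Pass to a subsequence along which all $\sigma_{i_t}^2/(\sigma_{i_t}^2+\sigma_{j_t}^2)$ and $z_{i_tj_t}$ converge, the latter in $[-\infty,\infty]$. Along it the displayed difference tends to zero, a contradiction.
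\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:pcrit}

\emph{Step 1: close pairs prevent alignment.} Call $i<j\le k$ an $M$-close pair if $\sqrt{W_{(i)}}-\sqrt{W_{(j)}}\le M$. When $\bar\beta\le1/2$, \eqref{eq:chain} shows that such a pair has
\[
z_{ij}\le\frac{W_{(i)}-W_{(j)}}{\sqrt{(W_{(i)}+W_{(j)})/2}}\le2M,\qquad \sigma_i^2\wedge\sigma_j^2\ge W_{(k)}/2.
\]
For fixed $l$, the vector $(W_{(i)}/U(n))_{i\le l+1}$ converges in law to $(\Gamma_i^{-\gamma})_{i\le l+1}$, whose coordinates are distinct. So whp every $M$-close pair has $i>l$. Since also $W_{(k)}\pto\infty$, Lemma \ref{lem:clt} gives
\begin{equation}\label{eq:close}
\PP(K(n)\le k)\ge\big(1-\Phi(2M)^T\big)\,\PP(\text{there are $T$ disjoint $M$-close pairs})-o(1).
\end{equation}
Taking $T=1$ shows that (i) implies (ii).

\medskip
\emph{Step 2: a birthday estimate.} Call the intervals $[l^2,(l+1)^2)$, $l\ge0$, cells. Let $p_l(x)$ be the probability of cell $l$ under the law of $W_1$ given $W_1>x$, and let $q(x)=\sum_lp_l(x)^2$. Given $W_{(k+1)}=x$, the top $k$ weights, taken in random order, are iid with this conditional law.

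Among $r$ such variables, let $Z$ count the pairs that share a cell, and let $\Lambda=\binom r2q(x)$ be its mean. Since $\sum_lp_l^3\le q^{3/2}$, the second moment of $Z$ is at most $\Lambda+(2\Lambda)^{3/2}+\Lambda^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:birthday}
\PP(Z>0\mid W_{(k+1)}=x)\ge\Lambda/(1+3\sqrt\Lambda+\Lambda).
\end{equation}
With $r=k$, this shows that (ii) implies
\begin{equation}\label{eq:C}
k^2q(W_{(k+1)})\pto0.
\end{equation}
The interval $(x,4x]$ meets at most $\sqrt x+2$ cells, and its conditional probability tends to $1-4^{-\alpha}$. Hence $q(x)\ge c/\sqrt x$ for large $x$, and \eqref{eq:C} implies (iii).

Suppose that $k^4/u\to\infty$. Apply \eqref{eq:birthday} to $T$ disjoint groups of size $\floor{k/T}$. Now $\Lambda\pto\infty$, so whp there are $T$ disjoint $1$-close pairs. As $T$ is arbitrary, \eqref{eq:close} gives $\PP(K(n)>k)\to0$.

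Condition \eqref{eq:lower} gives $\Fb(zy)/\Fb(z)\ge((y-\eta)/(1-\eta))^{-\alpha}$ for $y\ge1$ and large $z$ \cite[Section 2.2]{cwc}. By convexity, $\PP(z<W_1\le zy)\le\alpha(y-1)\Fb(z)/(1-\eta)$. It follows that $q(x)\le\max_lp_l(x)\le C/\sqrt x$. So under \eqref{eq:lower}, (iii) implies \eqref{eq:C}.

\medskip
\emph{Step 3: \eqref{eq:C} implies (i).} Let $k'=k+\floor{k^{1/3}}$. The variable $W_{(j)}$ has the law of $U(1/V_j)$, where $V_j$ is Beta$(j,n+1-j)$. For $j=k+1$ and for $j=k'+1$, Stirling's formula shows that the density of $(nV_j-k)/\sqrt k$ converges pointwise to the standard normal density. By Scheff\'e's lemma, the total variation distance between the laws of $W_{(k+1)}$ and $W_{(k'+1)}$ tends to zero. Therefore $k^2q(W_{(k'+1)})\pto0$ as well.

Two independent variables with the conditional law have cell indices differing by $d$ with probability $\sum_lp_lp_{l+d}\le q(x)$. In that case their square roots differ by at least $|d|-1$. Hence
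\[
\Xi=\sum_{i<j\le k'}\exp\big\{-(\sqrt{W_{(i)}}-\sqrt{W_{(j)}})^2/16\big\}
\]
has conditional mean at most $Ck^2q(W_{(k'+1)})$ given $W_{(k'+1)}$, and so $\Xi\pto0$. In particular, whp $\sqrt{W_{(i)}}-\sqrt{W_{(i+1)}}>1$ for all $i<k'$. On this event, if $\bar\beta\le1/2$, Lemma \ref{lem:chernoff} gives
\begin{align*}
\PP_W(K(n)\le k)&\le\sum_{i<k'}\PP_W(D_i\le D_{i+1})+\sum_{j>k'}\PP_W(D_k\le D_j)\\
&\le2\Xi+2ke^{-(k'-k)^2/16}+2n\exp\big\{-(\sqrt{W_{(k)}}-\sqrt{W_{(2k)}})^2/16\big\}.
\end{align*}
The last term is whp at most $2ne^{-cu}$. Since \eqref{eq:C} implies (iii), we have $u\ge k^4\vee(n/k)^{\gamma/2}$ for large $n$. Thus $u$ exceeds a positive power of $n$, and all three terms tend to zero in probability. \qed

\subsection{Proofs of Theorems \ref{thm:weibull} and \ref{thm:heavy}}\label{sec:plimit}

We prove the two theorems together. Fix $x>0$, and put $k=\floor{x\kappa_n}$ and $y_i=i/k$. Set
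\[
(d,a,\nu,\nu')=\begin{cases}(u,\gamma,1,1)&\text{for Theorem \ref{thm:weibull}},\\(d_n(k),1,2-\alpha,\alpha)&\text{for Theorem \ref{thm:heavy}}.\end{cases}
\]
For Theorem \ref{thm:weibull}, also set $S=1$ and let $\Omega_0$ be the whole space. In both cases $d$ exceeds a positive power of $n$, and $k^2/\sqrt d\to x^{2+a/2}$ by regular variation.

We realize the weights for all $n$ on one space, as $W_{(i)}=U(\Gamma_{n+1}/\Gamma_i)$. This is the representation used for stable limits in \cite{lwz}. It suffices to prove the theorems along a further subsequence of any given subsequence. Convergence in probability may therefore be treated as almost sure convergence.

\begin{lemma}\label{lem:profile}
Along such a subsequence, the following statements hold almost surely.
\begin{enumerate}
\item[(a)] Uniformly in $i\le2k$, $\log(W_{(i)}/W_{(i+1)})\sim\gamma\log(1+\xi_{i+1}/\Gamma_i)$.
\item[(b)] For each $\eps>0$, uniformly in $\eps k\le i\le2k$ and $w\in[W_{(i+1)},W_{(i)}]$,
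\[
g(w)\sim\nu\,v(w)\sim\nu'm(w)\sim dS^{-\alpha}y_i^{-a}.
\]
\item[(c)] On $\Omega_0$ there is a random $c_1>0$ such that, for all large $n$ and all $i\le k$,
\[
\sqrt{\mu_i}-\sqrt{\mu_{i+1}}\ge c_1\sqrt d\,\xi_{i+1}/i.
\]
Outside $\Omega_0$, $\PP_W(D_1=D_2=n)=1$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may be random. By \eqref{eq:vm}, $\log(\Fb(w')/\Fb(w))\sim\alpha\log(w/w')$ uniformly in $w>w'$ as $w'\to\infty$. Since $\Fb(W_{(i)})=\Gamma_i/\Gamma_{n+1}$, this gives (a).

As $\Gamma_i/i\to1$, part (a) implies $1-W_{(i+1)}/W_{(i)}\ge c\,\xi_{i+1}/i$ for $i\le k$. By concavity of $m$,
\[
\sqrt{\mu_i}-\sqrt{\mu_{i+1}}\ge\frac{\mu_i-\mu_{i+1}}{2\sqrt{\mu_i}}\ge c\,\frac{g(W_{(i)})}{m(W_{(i)})}\sqrt{\mu_k}\,\frac{\xi_{i+1}}i.
\]
So, once (b) is known, the inequality in (c) holds at those $i$ for which $g(W_{(i)})\ge c\,m(W_{(i)})$. In the setting of Theorem \ref{thm:weibull}, this bound and (b) follow from \eqref{eq:chain}, from $\bar\beta\to0$, and from $W_{(i)}\sim uy_i^{-\gamma}$ for $\eps k\le i\le2k+1$.

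Now take the setting of Theorem \ref{thm:heavy}. We first check that $L/\overline L_n\to S$. Suppose $\alpha<1$. Then $W_{(j)}/U(n)\to\Gamma_j^{-\gamma}$ for each $j$. For those $j$ at which $\Gamma_{n+1}/\Gamma_j$ exceeds a large constant, Potter's bounds dominate these ratios by $Cj^{-(1+\gamma)/2}$, which is summable. The other $j$ contribute $O(n/U(n))=o(1)$ in total.

Suppose instead that $\alpha=1$. The sum of the weights below $U(n)$ has mean $\overline L_n$ and variance $O(U(n)^2)$, and the other weights sum to $O_p(U(n))$. Also $U(n)=nU(n)\Fb(U(n))=o(\overline L_n)$ by Karamata's theorem. So $L/\overline L_n\to1$ in this case.

Put $t_n=\overline L_n/u$. Then $t_n\to\infty$ and $t_n=o(U(n))$, so $n\Fb(Mt_n)\to\infty$ for every $M$. The number of weights above $z$ is $N_W(z)=\#\{j:\Gamma_j<\Gamma_{n+1}\Fb(z)\}$. By the strong law, $N_W(z)\sim n\Fb(z)$ uniformly in $0\le z\le Mt_n$. With $t=L/w$,
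\[
m(w)=\int_0^1N_W(tz)\,dz,\qquad g(w)=m(w)-N_W(t-),\qquad v(w)=\int_0^1(1-2z)N_W(tz)\,dz.
\]
Hence, uniformly in $t\le Mt_n$,
\begin{equation}\label{eq:lln}
\begin{gathered}
m(w)\sim n\EE[(W_1/t)\wedge1]=n\{\Psi(t)/t+\Fb(t)\},\qquad g(w)=n\Psi(t)/t+o(m(w)),\\
v(w)=n\{\Psi(t)/t-\EE[W_1^2;W_1\le t]/t^2\}+o(m(w)).
\end{gathered}
\end{equation}
By Karamata's theorem, $\Psi(t)/t$ is regularly varying with index $-\alpha$, and
\[
\frac{t\Fb(t)}{\Psi(t)}\to\frac{1-\alpha}\alpha,\qquad\frac{\EE[W_1^2;W_1\le t]}{t\Psi(t)}\to\frac{1-\alpha}{2-\alpha}.
\]
For $w$ as in (b) we have $t\sim t_nSy_i^\gamma$, and (b) follows. Also, for any $t_*>w_0$, the ratio $t\Fb(t)/\Psi(t)$ is bounded on $[t_*,\infty)$. So \eqref{eq:lln} gives $g(w)\ge c\,m(w)$ whenever $t_*\le L/w\le Mt_n$.

If $\alpha=1$, then $L/W_{(1)}\to\infty$, and (c) is proved. If $\alpha<1$, then $L/W_{(i)}\to S\Gamma_i^\gamma$ for fixed $i$, which proves (c) on $\Omega_0$ for $2\le i\le k$. The function $t\mapsto\EE[(W_1/t)\wedge1]$ is continuous and nonincreasing, and it is strictly decreasing for $t>w_0$. So on $\Omega_0$ the limits of $\mu_1/n$ and $\mu_2/n$ are different. Since $d\le n$, this settles $i=1$.

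If $S\Gamma_2^\gamma<w_0$, then eventually $W_{(2)}W_j/L>1$ for all $j$, which forces $D_1=D_2=n$. Finally, $S\Gamma_2^\gamma=(\Gamma_2/\Gamma_1)^\gamma+\sum_{j\ge2}(\Gamma_2/\Gamma_j)^\gamma$ has no atoms, because $\Gamma_1/\Gamma_2$ is uniform and independent of $(\Gamma_j)_{j\ge2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weibull} and \ref{thm:heavy}]
We first find the limiting probability of $\mathcal O(k)=\{D_1>\dots>D_{k+1}\}$. Fix $\eps\in(0,1)$ and $M>0$. For $\eps k<i\le k$ put $\zeta_i=k\xi_{i+1}y_i^{-1-a/2}$, and let $\mathcal J$ be the set of these $i$ with $\zeta_i\le M$. We have $\mu_i-\mu_{i+1}=\int_{W_{(i+1)}}^{W_{(i)}}g(w)\,dw/w$. So parts (a) and (b) of Lemma \ref{lem:profile} give, uniformly in $\eps k<i\le k$,
\[
z_{i,i+1}\sim\frac{\gamma\xi_{i+1}}i\sqrt{\frac{\nu dS^{-\alpha}y_i^{-a}}2}\sim\frac{\zeta_i}V,\qquad V=\alpha x^{2+a/2}\sqrt{2S^\alpha/\nu}.
\]

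The $\zeta_i$ are independent exponential variables with rates at most $1/k$. The sum of their rates tends to $I_\eps=\int_\eps^1y^{1+a/2}dy$. Hence their point process converges to a Poisson process on $[0,\infty)$ with rate $I_\eps$. For each fixed $j$, they are independent of $\xi_1,\dots,\xi_j$ once $\eps k>j$. Any bounded function of $(V,1_{\Omega_0})$ can be approximated in $L^1$ by functions of finitely many $\xi$'s. So the convergence holds jointly with $(V,1_{\Omega_0})$, and the limiting process is independent of this pair.

The size of $\mathcal J$ is tight, and $\mathcal J$ contains two consecutive integers with probability at most $M^2/k$. Lemma \ref{lem:clt} therefore gives
\[
\PP_W(D_i>D_{i+1}\text{ for all }i\in\mathcal J)=\prod_{i\in\mathcal J}\Phi(\zeta_i/V)+o_p(1).
\]
By the product formula for a Poisson process, the expectation of this quantity on $\Omega_0$ tends to
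\begin{equation}\label{eq:laplace}
\EE\Big[1_{\Omega_0}\exp\Big\{-I_\eps\int_0^M(1-\Phi(z/V))\,dz\Big\}\Big].
\end{equation}

Next we bound the contribution of the indices outside $\mathcal J$. After discarding an event of arbitrarily small probability, we may take $c_1$ in Lemma \ref{lem:profile}(c) to be deterministic. On the rest of $\Omega_0$, \eqref{eq:inv} bounds $\PP_W(D_i\le D_{i+1})$ by $2\exp\{-c_1^2d\xi_{i+1}^2/(4i^2)\}$. The sum of these bounds over $i\le\eps k$ has mean at most $C\sum_{i\le\eps k}i/\sqrt d\le C\eps^2$.

For $i>\eps k$ we have $\sqrt d\,\xi_{i+1}/i\ge c_\eps\zeta_i$, where $c_\eps>0$ does not depend on $n$ or $M$. The density of $\zeta_i$ is at most $1/k$. So the sum of the bounds over $\eps k<i\le k$ with $i\notin\mathcal J$ has mean at most $2\int_M^\infty\exp\{-c_1^2c_\eps^2z^2/4\}\,dz$.

Outside $\Omega_0$ we have $\PP_W(\mathcal O(k))=0$ for large $n$. Now let $n\to\infty$, then $M\to\infty$, and then $\eps\to0$. Since $\int_0^\infty(1-\Phi(z))\,dz=1/\sqrt{2\pi}$, \eqref{eq:laplace} yields
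\[
\PP(\mathcal O(k))\to\EE\Big[1_{\Omega_0}\exp\Big\{-\frac{\alpha S^{\alpha/2}x^{2+a/2}}{(2+a/2)\sqrt{\pi\nu}}\Big\}\Big].
\]
This is the limit stated in each theorem, and it is continuous in $x$.

It remains to pass from $\mathcal O(k)$ to $\{K(n)>k\}$. For $0<\eps<1$ and $k'=\floor{(1+\eps)x\kappa_n}$,
\[
\mathcal O(k')\cap\Big\{D_k>\max_{j>k'}D_j\Big\}\subset\{K(n)>k\}\subset\mathcal O(k).
\]
By Lemma \ref{lem:profile}(b), $(\sqrt{\mu_k}-\sqrt{\mu_{k'}})^2/d$ has a positive limit. As $d$ exceeds a power of $n$, \eqref{eq:inv} and a union bound show that $D_k>\max_{j>k'}D_j$ whp. Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Comparing exceedance counts}\label{sec:pcounts}

From now on we assume (H), together with either (G) or the hypotheses of Theorem \ref{thm:root2}. Put $\theta'=0$ under (G), and $\theta'=\alpha\theta/(\alpha-1)$ in the setting of Theorem \ref{thm:root2}. Define
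\[
N_X(x)=\#\{i:X_i>x\},\qquad\pi_x(w)=\PP(\text{Poisson}(w)>x),\qquad\Gb(x)=\EE\pi_x(W_1).
\]

Let $\tilde A(x)=A(1/\Fb(x))$, so that $\tilde A(u)=A(n/k)$. By \cite[Theorem 2.3.9]{hf}, as $x\to\infty$,
\begin{equation}\label{eq:2F}
\frac{\Fb(xy)/\Fb(x)-y^{-\alpha}}{\tilde A(x)}\to y^{-\alpha}\,\frac{y^{\alpha\rho}-1}{\gamma\rho}
\end{equation}
locally uniformly in $y>0$. For each $\eps>0$, the left side is $O(y^{-\alpha+\eps})$ uniformly in $y\ge1$ and large $x$. The functions $|A|$ and $|\tilde A|$ are regularly varying with indices $\rho$ and $\alpha\rho$. For a Pareto tail the numerator in \eqref{eq:2F} vanishes.

Outside the Pareto case $|A(t)|\ge t^{\rho-1}$ for large $t$. So in all cases (H) forces $n/k$, and hence $u$, to exceed a positive power of $n$. Fix $p$ with $\sqrt ku^{-p}\to0$ and put $\bar A(x)=|\tilde A(x)|+x^{-p}$. For any $y_0,\eps>0$, Potter's bounds give, for large $n$,
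\begin{equation}\label{eq:potter}
n\Fb(uy)\le Cky^{-\alpha+\eps},\qquad\sqrt k\,\bar A(uy)\le Cy^\eps,\qquad y\ge y_0.
\end{equation}

\begin{lemma}\label{lem:mixed}
Let $j=\floor x+1$. As $x\to\infty$ and $s\to0$ with $s\ge0$:
\begin{enumerate}
\item[(a)] $\EE|\pi_x(W_1)-1_{\{W_1>x\}}|=o(\Fb(x))$;
\item[(b)] $\Gb(x)/\Fb(x)=1+\alpha\{(\alpha+1)/2-(j-x)\}/x+o(1/x+\bar A(x))$;
\item[(c)] $\EE[\pi_x(W_1)-\pi_x((1-s)W_1)]/\Fb(x)=\alpha s+o(s+\bar A(x))$;
\item[(d)] the function $r(x)=\int_x^\infty\Fb(z)\,dz/z-\gamma\Fb(x)$ equals $\Fb(x)\{\tilde A(x)/(1-\rho)+o(\bar A(x))\}$, and for integer $x$ so does $\int_x^\infty\Gb(z)\,dz/(\floor z+1)-\gamma\Gb(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_x(w)=\PP(\Gamma_j\le w)$. Therefore $\EE\pi_x((1-s)W_1)=\EE\Fb(\Gamma_j/(1-s))$, and the left side of (a) is $\EE|\Fb(\Gamma_j)-\Fb(x)|$. The event $|\Gamma_j/x-1|\le x^{-1/3}$ fails with probability $O(\exp\{-cx^{1/3}\})$, which is smaller than any power of $x$. The limit in \eqref{eq:2F} vanishes at $y=1$, so on this event
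\[
\Fb(\Gamma_j/(1-s))/\Fb(x)=(1-s)^\alpha(\Gamma_j/x)^{-\alpha}+o(\bar A(x))
\]
uniformly. This gives (a) and (c). Part (b) follows from a second order Taylor expansion, since $\EE(\Gamma_j-x)=j-x$ and $\EE(\Gamma_j-x)^2\sim x$.

The expansion of $r(x)$ follows by integrating \eqref{eq:2F} against $dy/y$ over $[1,\infty)$. Now let $x$ be an integer. For integers $l\ge0$ we have $\pi_l'(w)=e^{-w}w^l/l!$, and so
\[
\frac d{dw}\sum_{l\ge x}\frac{\pi_l(w)}{l+1}=\frac{\pi_x(w)}w=\frac d{dw}\EE\big(\log(w/\Gamma_{x+1})\big)_+.
\]
Both differentiated functions vanish at $w=0$, so they are equal. This is \eqref{eq:identity}. Averaging over $w=W_1$ shows that the second expression in (d) equals $\EE r(\Gamma_{x+1})$. On the event above, $r(\Gamma_{x+1})$ has the stated expansion by regular variation. The complementary event is negligible by the Cauchy--Schwarz inequality, because $|r(z)|\le C+1/z$.
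\end{proof}

The dependence between degrees enters only through the next inequality. It is a case of the variance drop lemma of Madiman and Barron \cite{mb}, and we include the short proof.

\begin{lemma}\label{lem:var}
In both models, $\Var_W\sum_i\phi(D_i)\le2\sum_i\Var_W\phi(D_i)$ for every bounded function $\phi$.
\end{lemma}

\begin{proof}
Let $h_{ij}=\EE_W[\phi(D_i)\mid A_{ij}]-\EE_W\phi(D_i)$. For $i\ne j$, the degrees $D_i$ and $D_j$ are independent given the weights and $A_{ij}$. So the conditional covariance of $\phi(D_i)$ and $\phi(D_j)$ is $\EE_Wh_{ij}h_{ji}\le(\EE_Wh_{ij}^2+\EE_Wh_{ji}^2)/2$. For fixed $i$, the $h_{ij}$ are the projections of $\phi(D_i)-\EE_W\phi(D_i)$ onto mutually orthogonal subspaces. Hence $\sum_j\EE_Wh_{ij}^2\le\Var_W\phi(D_i)$. Summing over $i$ gives the claim.
\end{proof}

For the Chung-Lu model we also need the size of the truncation. Let $\delta(w)=1-m(w)/w$. This function is nondecreasing, and $0\le\delta\le\beta$ by \eqref{eq:chain}.

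\begin{lemma}\label{lem:trunc}
In the Chung-Lu model, $\sqrt k\beta(u)=O_p(1)$, and $\sqrt k\,\delta(uy)\pto\gamma\theta'y^{\alpha-1}$ for each $y>0$. In the setting of Theorem \ref{thm:root2}, $\sqrt k/u\to0$.
\end{lemma}

\begin{proof}
Since $\delta(uy)\le(1\vee y)\beta(u)$, under (G) it is enough to show that $\sqrt k\beta(u)\pto0$. For $0<s\le1$ we have $\beta(u)\le u^sL^{-1-s}\sum_jW_j^{1+s}$, and $L/n\pto\EE W_1$.

If $\alpha>2$, take $s=1$. Then $\sqrt ku=O(\sqrt n)$, so $\sqrt k\beta(u)=O_p(n^{-1/2})$.

If $\sqrt2<\alpha\le2$, take $s=\alpha/2$. The variable $W_1^{1+s}$ has tail index $\alpha/(1+s)\le1$, so $\sum_jW_j^{1+s}=O_p(n^{1/\alpha+1/2+\eps})$ for every $\eps>0$. Also $\sqrt ku^{\alpha/2}=O(n^{1/2+\eps})$. Thus $\sqrt k\beta(u)=O_p(n^{1/\alpha-\alpha/2+2\eps})$, and the exponent is negative for small $\eps$.

If $1<\alpha\le\sqrt2$, put $t=n\EE W_1/u\to\infty$. Whp $\beta(u)\le Cn^{-1}\sum_jW_j((W_j/t)\wedge1)$. By Karamata's theorem the right side has mean $O(t\Fb(t))=O(\theta_n/\sqrt k)$. This proves the first claim in all cases, and the second under (G).

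Finally, take the setting of Theorem \ref{thm:root2}. By regular variation,
\[
\theta_n=k^{(2-\alpha)/(2\alpha)}n^{-(\alpha-1)^2/\alpha+o(1)},
\]
so $k=n^{2(\alpha-1)^2/(2-\alpha)+o(1)}$. The limiting exponent is below $2/(\alpha+2)$, because $(\alpha-1)^2(\alpha+2)-(2-\alpha)=\alpha(\alpha^2-2)<0$. Hence $\sqrt k/u\to0$, and $n\Fb(t)=\theta_nu/\sqrt k\to\infty$.

For fixed $s,z>0$, it follows that $N_W(stz)/(n\Fb(t))\to(sz)^{-\alpha}$ in $L^1$. By Potter's bounds and dominated convergence,
\[
\frac1{n\Fb(t)}\int_1^\infty N_W(stz)\,dz\pto\frac{s^{-\alpha}}{\alpha-1}.
\]
The integral is monotone in $s$, so we may substitute the random value $s=L/(uyt)\pto1/y$. Since $w\delta(w)=\int_1^\infty N_W(zL/w)\,dz$, we obtain $\sqrt k\,\delta(uy)\pto\theta y^{\alpha-1}/(\alpha-1)$, as claimed.
\end{proof}

The following lemma takes the place of alignment. Define $Y$ and $Q$ by
\begin{equation}\label{eq:YQ}
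N_W(x)=n\Fb(x)+Y(x),\qquad N_D(x)=n\Gb(x)+Y(x)-\theta'\sqrt k\,u/x+Q(x).
\end{equation}

\begin{lemma}\label{lem:key}
If $x_n$ is deterministic and $x_n/u\to y\in(0,\infty)$, then $Q(x_n)=o_p(\sqrt k)$. Moreover $\int_{u/2}^\infty|Q(x)|\,dx/x=o_p(\sqrt k)$. If $\alpha>2$, then also $\int_{u/2}^\infty|Q(x)|\,dx/u=o_p(\sqrt k)$.
\end{lemma}

\begin{proof}
Choose $\eps_n\to0$ with $\eps_n\ge(u\wedge k)^{-1/4}$ and $\PP(\bar\beta>\eps_n)\to0$. By Lemma \ref{lem:trunc}, it suffices to work on $\mathcal G=\{\bar\beta\le\eps_n,\ \beta(u)\le M/\sqrt k\}$ for fixed $M$. Write $x=uy$. The bounds below are uniform in $y\ge y_0$, for any fixed $y_0>0$.

Call node $i$ \emph{near} if $|W_{(i)}/x-1|\le3\eps_n$. By regular variation, the expected number of near nodes is $o(n\Fb(x))$. Put $P_i=\PP_W(D_i>x)$. On $\mathcal G$, if $i$ is not near and $0\le s\le\eps_n$, Lemma \ref{lem:chernoff} shows that both $P_i$ and $\pi_x((1-s)W_{(i)})$ differ from $1_{\{W_{(i)}>x\}}$ by at most
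\begin{equation}\label{eq:far}
\exp\{-c\eps_n^2x\}\le\exp\{-c'\sqrt x\}=o(\Fb(x)/\sqrt k).
\end{equation}
The last step uses that $u$ exceeds a power of $n$. Split $Q=Q_1+Q_2+Q_3+Q_4$, where
\begin{align*}
Q_1&=N_D(x)-\sum_iP_i,&Q_2&=\sum_i\big(\pi_x(W_i)-1_{\{W_i>x\}}\big)-n(\Gb(x)-\Fb(x)),\\
Q_3&=\sum_i(P_i-\pi_x(\mu_i)),&Q_4&=\theta'\sqrt k/y-\sum_i\big(\pi_x(W_{(i)})-\pi_x(\mu_i)\big).
\end{align*}

By Lemma \ref{lem:var}, $\EE_WQ_1^2\le2\sum_iP_i(1-P_i)$, and so $\EE[Q_1^2;\mathcal G]=o(n\Fb(x))$. The term $Q_2$ is a centered iid sum, and $\EE Q_2^2=o(n\Fb(x))$ by Lemma \ref{lem:mixed}(a). By \eqref{eq:potter},
\[
\EE[|Q_1|+|Q_2|;\mathcal G]\le o(\sqrt k)\,y^{(-\alpha+\eps)/2}.
\]
For small $\eps$ this is integrable against $dy/y$, and against $dy$ if $\alpha>2$. In the Norros-Reittu model $Q_3=Q_4=0$, and the proof is complete.

Now consider the Chung-Lu model, where $\alpha>1$. A sum of independent Bernoulli$(p_j)$ variables is within total variation distance $\sum p_j^2/\sum p_j$ of the Poisson law with the same mean \cite[Theorem 1]{bh}. So on $\mathcal G$, every near node has $|P_i-\pi_x(\mu_i)|\le2\beta(W_{(i)})\le Cy/\sqrt k$. With \eqref{eq:far}, this gives
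\[
\EE[|Q_3|;\mathcal G]\le o(\sqrt k)\,y^{1-\alpha+\eps},
\]
which has the same integrability properties as the previous bound.

For $Q_4$, put $\Theta(s)=\sum_i\{\pi_x(W_i)-\pi_x((1-s)W_i)\}$ for deterministic $s\in[0,\eps_n]$. The summands are iid, lie in $[0,1]$ and increase with $s$. Thus $\Var\Theta(s)\le\EE\Theta(s)$, and the mean is given by Lemma \ref{lem:mixed}(c). Suppose that $s_-\le\delta(W_{(i)})\le s_+$ for all near $i$. Then the sum in $Q_4$ lies between $\Theta(s_-)$ and $\Theta(s_+)$, up to an error $o(n\Fb(x)/\sqrt k)$ from \eqref{eq:far}.

On $\mathcal G$ we may always take $s_-=0$ and $s_+=\eps_n\wedge(Cy/\sqrt k)$. This shows that
\begin{equation}\label{eq:dom}
\EE[|Q_4|;\mathcal G]/\sqrt k\le Cy^{1-\alpha+\eps}+\theta'/y,
\end{equation}
and that $1_{\mathcal G}Q_4/\sqrt k$ is bounded in $L^2$ for each fixed $y$.

Next let $x=x_n$ with $x_n/u\to y$, and fix $\eps'>0$. By Lemma \ref{lem:trunc} and the monotonicity of $\delta$, we may whp take $s_\pm=(\gamma\theta'y^{\alpha-1}\pm\eps')_+/\sqrt k$. Chebyshev's inequality gives
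\[
\Theta(s_\pm)/\sqrt k\pto\alpha y^{-\alpha}(\gamma\theta'y^{\alpha-1}\pm\eps')_+.
\]
Both limits tend to $\theta'/y$ as $\eps'\to0$, so $Q_4=o_p(\sqrt k)$. By the $L^2$ bound, $\EE[|Q_4|;\mathcal G]=o(\sqrt k)$ for each fixed $y$. The integral statements follow from \eqref{eq:dom} by dominated convergence, since $\theta'=0$ when $\alpha>2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:normal}, \ref{thm:harm} and \ref{thm:root2}}\label{sec:pest}

Fix $s>0$ and put $u_s=U(n/(sk))\sim s^{-\gamma}u$. We have $\EE Y(x)^2\le n\Fb(x)$ and $\EE(Y(x)-Y(x'))^2\le n|\Fb(x)-\Fb(x')|$. So for deterministic $x_n\sim u_s$, relation \eqref{eq:2F} and Lemmas \ref{lem:mixed}(b) and \ref{lem:key} give
\begin{equation}\label{eq:local}
\begin{aligned}
N_W(x_n)&=sk(x_n/u_s)^{-\alpha}+Y(u_s)+o_p(\sqrt k),\\
N_D(x_n)&=n\Gb(x_n)+Y(u_s)-\theta's^\gamma\sqrt k+o_p(\sqrt k),\\
n\Gb(x_n)&=sk(x_n/u_s)^{-\alpha}+O(k/u)+o(\sqrt k).
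\end{aligned}
\end{equation}
The constant in $O(k/u)$ depends only on $\alpha$ and $s$.

\begin{lemma}\label{lem:quant}
Let $l=sk+O(1)$ be an integer. Then
\[
W_{(l)}/u_s-1=\gamma Y(u_s)/(sk)+o_p(k^{-1/2}),\qquad D_{(l)}-u_s=O_p(1+u/\sqrt k).
\]
If $\sqrt k/u\to0$, then $\sqrt k(D_{(l)}-W_{(l)})/u\pto-\gamma\theta'/s$.
\end{lemma}

\begin{proof}
Note that $X_{(l)}>x$ if and only if $N_X(x)\ge l$, and that $Y(u_s)/\sqrt k$ is tight. For fixed $z$, \eqref{eq:local} gives
\[
N_W\big(u_s(1+z/\sqrt k)\big)-l=Y(u_s)-\alpha sz\sqrt k+o_p(\sqrt k).
\]
Applying this on a fine finite grid of values of $z$ proves the first claim. The second follows from \eqref{eq:local} at $x_n=u_s\pm M(1+u/\sqrt k)$, with $M$ large. If $\sqrt k/u\to0$, then $k/u=o(\sqrt k)$. The first argument then applies to $D$, with $Y(u_s)-\theta's^\gamma\sqrt k$ in place of $Y(u_s)$, and this gives the last claim.
\end{proof}

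Each of $\hat\gamma_X^{\rm Hill}$, $I_X^{(1)}/u$ and $I_X^{(2)}/u$ has the form
\[
T_X=\int_{X_{(k+1)}}^\infty J(N_X(x)/k)\,\omega(dx).
\]
The pairs $(J(z),\omega(dx))$ are $(z,dx/x)$, $(z,dx/u)$ and $(z(z+1/k)/2,dx/u)$, respectively. The last two are used only when $\alpha>2$. Recall that $B=D_{(k+1)}$.

\begin{lemma}\label{lem:expand}
Assume (G), and let $b=b_n$ be deterministic with $b-u=O(1+u/\sqrt k)$. There are constants $c_n=O((1+|b-u|)/u)+o(k^{-1/2})$ such that
\begin{equation}\label{eq:expand}
T_D-T_W=c_n-\frac{J(1)}u\Big\{(1+o_p(1))(B-b)-(W_{(k+1)}-u)\Big\}+o_p(k^{-1/2}).
\end{equation}
In the setting of Theorem \ref{thm:root2}, the same holds for the Hill estimator with $-\theta'/\sqrt k$ added to the right side.
\end{lemma}

\begin{proof}
The functions $N_D/k$, $N_W/k$, $n\Gb/k$ and $n\Fb/k$, evaluated at $uy$, all converge in probability to $y^{-\alpha}$. By monotonicity the convergence is uniform in $y\ge1/2$. Move the lower limit of $T_D$ from $B$ to $b$, and that of $T_W$ from $W_{(k+1)}$ to $u$. By Lemma \ref{lem:quant}, this produces the term in braces, up to $o_p(k^{-1/2})$. Put
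\[
c_n=\int_b^\infty J(n\Gb/k)\,d\omega-\int_u^\infty J(n\Fb/k)\,d\omega.
\]
This has the stated size by Lemma \ref{lem:mixed}(b) and \eqref{eq:potter}. By \eqref{eq:YQ} and the mean value theorem, what remains of $T_D-T_W$ is
\[
\frac1k\int_b^\infty(Y+Q)J_1\,d\omega-\frac1k\int_u^\infty YJ_2\,d\omega,
\]
where $J_1(x)$ and $J_2(x)$ are values of $J'$ at intermediate points. Uniformly in $x\ge u/2$, both are $O_p(1)$ and $J_1-J_2=o_p(1)$.

By \eqref{eq:potter}, $\int_{u/2}^\infty\EE|Y|\,d\omega=O(\sqrt k)$, and the part of this integral between $b$ and $u$ is $o(\sqrt k)$. Together with Lemma \ref{lem:key}, this shows that the remainder is $o_p(k^{-1/2})$. When $\theta'>0$, the additional term in \eqref{eq:YQ} contributes $-\theta'k^{-1/2}\int_b^\infty ux^{-2}dx\sim-\theta'/\sqrt k$ to the Hill estimator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root2}]
By Lemma \ref{lem:trunc}, $\sqrt k/u\to0$. Take $b=u$ in Lemma \ref{lem:expand}, so that $c_n=o(k^{-1/2})$. By Lemma \ref{lem:quant}, the limit of $\sqrt k(\hat\gamma_D^{\rm Hill}-\hat\gamma_W^{\rm Hill})$ is $-\theta'+\gamma\theta'=-\theta$.
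\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
We first recall the expansion behind \eqref{eq:iid} \cite[Theorem 2.4.8]{hf}. On a suitable probability space there are Brownian motions $\mathbb B_n$ such that, for small $\eps>0$ and uniformly in $0<s\le1$,
\[
\sqrt k\Big(\frac{W_{(\floor{ks}+1)}}u-s^{-\gamma}\Big)=\gamma s^{-\gamma-1}\mathbb B_n(s)+\lambda s^{-\gamma}\frac{s^{-\rho}-1}\rho+o_p(1)s^{-\gamma-1/2-\eps}.
\]
This has two consequences. First, for $\alpha>2$,
\[
\frac{(I_W^{(1)},I_W^{(2)})}u=t^*+O_p(k^{-1/2}),\qquad t^*=\Big(\frac\gamma{1-\gamma},\frac\gamma{2(2-\gamma)}\Big).
\]
Second, the Hill and PWM estimators are functions of the ratios $W_{(i)}/W_{(k+1)}$. The Gaussian parts of these ratios involve only $\mathbb B_n(s)-s\mathbb B_n(1)$, which is independent of $\mathbb B_n(1)$. So for these two estimators, \eqref{eq:iid} holds jointly with $\sqrt k(W_{(k+1)}/u-1)\Rightarrow\gamma Z$, where $Z$ is standard normal and independent of the limit $\mathcal N$ in \eqref{eq:iid}. By Lemma \ref{lem:quant}, $Y(u)/\sqrt k\Rightarrow Z$ jointly with them.

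Assume (i). For the Pickands estimator, (ii) follows from Lemma \ref{lem:quant} with $s=1,2,4$. For the other two, Lemma \ref{lem:expand} with $b=u$ and Lemma \ref{lem:quant} give $T_D-T_W=o_p(k^{-1/2})$. This is (ii) for the Hill estimator. It also gives (ii) for the PWM estimator, because $\varphi(t_1,t_2)=(t_1-4t_2)/(t_1-2t_2)$ is smooth near $t^*$. Next, (ii) implies (iii) by \eqref{eq:iid}, and (iii) clearly implies (iv).

Now assume (iv), and suppose that $\sqrt k/u\to h\in(0,\infty]$ along a subsequence. We derive a contradiction along it. By Lemma \ref{lem:quant}, the integers $D_{(k)}$, $D_{(2k)}$, $D_{(4k)}$ and $B$ lie within $O_p(1)$ of deterministic values. Hence the Pickands estimator has an atom whose mass is bounded away from zero, which contradicts (iv).

For the Hill and PWM estimators, and any deterministic $b=u+O(1)$, we claim that
\begin{equation}\label{eq:final}
\hat\gamma_D^\ell-\hat\gamma_W^\ell=c_n'+\frac\chi u\Big\{(1+o_p(1))(B-b)-(W_{(k+1)}-u)\Big\}+o_p(k^{-1/2})
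\end{equation}
with constants $c_n'$ and $\chi\ne0$. For the Hill estimator this is \eqref{eq:expand}. For the PWM estimator, regard $T_W$ and $c_n$ as vectors with two coordinates. Since $c_n\to0$ and $T_W-t^*=O_p(k^{-1/2})$,
\[
\varphi(T_W+c_n)-\varphi(T_W)=\varphi(t^*+c_n)-\varphi(t^*)+o_p(k^{-1/2}).
\]
The mean value theorem between $T_W+c_n$ and $T_D$ then gives \eqref{eq:final}, with $\chi=-\nabla\varphi(t^*)\cdot(1,1/2)=1/(t_1^*-2t_2^*)$. We now distinguish two cases.

\emph{Case $h=\infty$.} Multiply \eqref{eq:final} by $u=o(\sqrt k)$, and use (iv) and \eqref{eq:iid}. This shows that $B$ is within $o_p(1)$ of a deterministic sequence. As $B$ is an integer, it equals a deterministic integer whp. Choose this integer as $b$. Then \eqref{eq:final} gives
\[
\sqrt k(\hat\gamma_D^\ell-\gamma-c_n')\Rightarrow\mathcal N-\chi\gamma Z.
\]

\emph{Case $h<\infty$.} Take $b=\floor u$, and pass to a subsequence along which $u-b+(\alpha-1)/2$ converges, say to $\psi$. For each fixed integer $j$, Lemma \ref{lem:mixed}(b), \eqref{eq:2F} and \eqref{eq:local} give
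\[
(N_D(b+j)-k)/\sqrt k=Y(u)/\sqrt k-\alpha h(j-\psi)+o_p(1).
\]
Since $B\le b+j$ exactly when $N_D(b+j)\le k$, we obtain $B-b\Rightarrow\lceil\psi+\gamma Z/h\rceil$, jointly with the limits above. Then \eqref{eq:final} gives
\[
\sqrt k(\hat\gamma_D^\ell-\gamma-c_n')\Rightarrow\mathcal N+\chi h\big(\lceil\psi+\gamma Z/h\rceil-\gamma Z/h\big).
\]

In both cases the limit is $\mathcal N$ plus an independent nondegenerate variable, so its variance exceeds $\tau^\ell$. Limits obtained with different centering constants can differ only by a translation. This contradicts (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
We first show that
\begin{equation}\label{eq:atB}
N_D(B)-n\Gb(B)=Y(u)+o_p(\sqrt k).
\end{equation}
By Lemma \ref{lem:quant}, it suffices to prove this with $B$ replaced by $j$, uniformly over the integers $j$ with $|j-u|\le M(1+u/\sqrt k)$, for fixed $M$. Fix $\eps>0$, and cover this range by a grid of integers with spacing $\lceil\eps u/\sqrt k\rceil$. The grid has a bounded number of points, and \eqref{eq:local} gives the estimate at each of them.

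If the spacing is one, nothing is left to prove. Otherwise $k/u<\eps\sqrt k$ and the spacing is at most $2\eps u/\sqrt k$. By \eqref{eq:local}, $n\Gb$ then changes by at most $C\eps\sqrt k+o(\sqrt k)$ between neighboring grid points. As $N_D$ and $\Gb$ are monotone and $\eps$ is arbitrary, \eqref{eq:atB} follows. In particular, $N_D(B)/k\pto1$.

By the definition of the estimator,
\[
N_D(B)(\hat\gamma_D^{\rm harm}-\gamma)=\int_B^\infty\frac{N_D(x)}{\floor x+1}\,dx-\gamma N_D(B).
\]
Insert \eqref{eq:YQ} in the integral and \eqref{eq:atB} in the last term. Since $B/u\pto1$, Lemma \ref{lem:mixed}(d) shows that the terms in $n\Gb$ add up to $\lambda\sqrt k/(1-\rho)+o_p(\sqrt k)$. The integral of $Q$ is $o_p(\sqrt k)$ by Lemma \ref{lem:key}.

In the integral of $Y$, we may replace $\floor x+1$ by $x$ and $B$ by $u$ at a cost of $o_p(\sqrt k)$. This is because $\int_{u/2}^\infty\EE|Y|\,dx/x=O(\sqrt k)$, and the part of this integral over $|x/u-1|\le\eps$ is at most $C\eps\sqrt k$. Therefore
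\begin{equation}\label{eq:harm}
N_D(B)(\hat\gamma_D^{\rm harm}-\gamma)=\frac{\lambda\sqrt k}{1-\rho}+\int_u^\infty Y(x)\frac{dx}x-\gamma Y(u)+o_p(\sqrt k).
\end{equation}
On the other hand, Lemma \ref{lem:quant} gives
\begin{align*}
k(\hat\gamma_W^{\rm Hill}-\gamma)&=\int_u^\infty N_W(x)\frac{dx}x-\gamma k-k\Big(\frac{W_{(k+1)}}u-1\Big)+o_p(\sqrt k)\\
&=nr(u)+\int_u^\infty Y(x)\frac{dx}x-\gamma Y(u)+o_p(\sqrt k).
\end{align*}
By Lemma \ref{lem:mixed}(d), this agrees with the right side of \eqref{eq:harm} up to $o_p(\sqrt k)$. Both are $O_p(\sqrt k)$, and $N_D(B)/k\pto1$. Hence $\sqrt k(\hat\gamma_D^{\rm harm}-\hat\gamma_W^{\rm Hill})\pto0$, and the limit law follows from \eqref{eq:iid}.
\end{proof}

\end{document}
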